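\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\OBST}{\mathrm{OBSTACLE}_{\Z_2,L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\sc Remark}}

\title{A short proof that resonances determine\\ a mirror symmetric pair of analytic obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zelditch's theorem that a mirror symmetric pair of analytic obstacles in the plane is determined by its Dirichlet resonances. Rellich's identity and plane waves reduce the wave trace at each iterate of the bouncing ball orbit to one smooth oscillatory integral, and a degree count shows that its amplitude can be ignored. The proof treats hyperbolic and elliptic orbits together, and it includes the case where the orbit meets the boundary at vertices.
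\end{abstract}

\section{Introduction}

This article concerns the inverse resonance theorem of Zelditch \cite{Z3}, the exterior counterpart of his work \cite{Z1,Z2} on analytic drums with one symmetry. The original proof rests on the Balian--Bloch expansion of the resolvent and on an analysis of the Feynman diagrams which it generates. We give a complete proof which needs neither.

Let $\Ob\subset\R^2$ be a bounded domain whose closure lies on one side of a line, and let $\Ob'$ be its mirror image in that line. Put
$$\Omega=\Ob\cup\Ob',\qquad X=\R^2\setminus\overline\Omega .$$
Suppose that a point of $\partial\Ob$ is joined to its mirror image by a segment of length $L$ which runs through $X$ and is normal to $\partial\Omega$ at its ends. The segment carries a bouncing ball orbit $\gamma$ of period $2L$. Let $Lsp(X)$ be the set of lengths of closed generalized billiard trajectories in $X$. The class $\OBST$ is defined by two conditions:
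\begin{itemize}
\item[(i)] $\Ob$ is simply connected and has real analytic boundary;
\item[(ii)] each iterate $\gamma^r$ is non-degenerate, and its length $2rL$ is isolated and of multiplicity one in $Lsp(X)$.
\end{itemize}
The resonances of $\Omega$ are the poles, counted with multiplicity, of the continuation to the logarithmic plane of the resolvent of the Dirichlet Laplacian $\Delta_X$. The following is Theorem 1.1 of \cite{Z3}.

\begin{theo}\label{MAIN}
Two obstacles in $\OBST$ with the same resonances are congruent.
\end{theo}

In \cite{Z3}, condition (ii) is worded for $\gamma$ but is meant and used for all its iterates. It is presented there as stronger than the hypothesis of the interior theorem \cite[Theorem 1.4]{Z3}, which asks that all iterates have simple length and that the Poincar\'e map have no root of unity as an eigenvalue. These two properties are used in \S5.2 and \S7.1 of that paper. We have written them out, and we do not claim the theorem under a hypothesis on $\gamma$ alone (but see Remark \ref{FEW}). The condition which \cite{Z3} places on the interior length spectrum is not needed and has been dropped.

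The two corollaries of \cite{Z3} also follow.

\begin{cor}\label{PHASE}
Two obstacles in $\OBST$ with the same scattering phase are congruent.
\end{cor}

\begin{cor}\label{CONVEX}
Among mirror symmetric pairs of convex analytic obstacles for which $\gamma$ is non-degenerate, the resonances determine the pair, without knowledge of $L$.
\end{cor}

The proof has four steps. Write the boundary near $\gamma$ as $y=\pm(L/2+\sum f_nx^n)$.
\begin{enumerate}
\item By Rellich's identity, the derivative of the wave trace is a weighted trace of the Dirichlet-to-Neumann map (\S\ref{POISSON}).
\item Near $\gamma$ we compute this map by superposing plane waves. Each iterate gives a single oscillatory integral with smooth phase and amplitude (\S\ref{TRACE}).
\item If $f_n$ is given the weight $n-2$, the $j$th wave invariant has weight at most $2j$, and the amplitude does not affect its part of weight $2j$ (\S\ref{COEFFS}).
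\item The two monomials of weight $2j$ which carry new information are separated by summing a geometric series (\S\ref{DOMAIN}).
\end{enumerate}

Let us compare this with earlier proofs. The plan of recovering the Taylor coefficients inductively from the wave invariants, and of separating even from odd ones by their dependence on $r$, is Zelditch's. In \cite{Z1,Z2,Z3} it is carried out with layer potentials. This requires the regularization of products of Hankel kernels, an estimate for the tail of a Neumann series, and a check that certain diagrams involving the amplitude vanish. Hezari and Zelditch \cite{HZ1} simplified the remainder estimates by building a monodromy operator from the layer potentials, and applied it to domains with the symmetries of an ellipsoid. Steps 1--3 take the place of all this analysis. Step 4 replaces the study of cubic sums of entries of the inverse Hessian by the finite Fourier transform. It works equally well when $f_3=0$. That case is asserted without details in \cite{Z3} and is excluded by hypothesis in \cite{Z2}.

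Several of our tools are borrowed. A reduction of the wave trace to the boundary with the same weight as ours appears in Vig's computation of its principal symbol \cite{V}. The use of plane waves at a curved wall goes back to Rayleigh \cite{Ra}. Solving the mixed problem one reflection at a time is classical; see G\'erard \cite{G} for two convex obstacles. Our grading is the usual scaling of Gaussian beams \cite{BB}. The use of the Maslov index to determine $f_2$ is due to Hezari and Zelditch \cite{HZ2}. For one-dimensional Schr\"odinger operators, a similar recovery of Taylor coefficients is found in \cite{CG}, and the first non-zero odd coefficient is paired with the later ones in \cite{GUW}.

Apart from classical identities and the standard microlocal calculus \cite{H,Zw2}, we quote two results: the Poisson formula for resonances and the propagation of singularities. Both are stated in \S\ref{POISSON}, and both underlie the original proof as well. No result of \cite{Z1,Z2,Z3} is used.

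\section{Billiards and the Hessian of the length}\label{BILLIARDS}

After a dilation we may assume that $L=1$. Choose coordinates $z=(x,y)$ so that the mirror is $y=0$ and the ends of $\gamma$ are $a_\pm=(0,\pm\frac12)$. Near $\gamma$ the domain $X$ is given by $|y|<F(x)$, where
$$F(x)=\tfrac12+f(x),\qquad f(x)=\sum_{n\ge2}f_nx^n .$$
Throughout, $N=2r$ is a positive even integer. It is both the length of $\gamma^r$ and its number of reflections.

The length functional $\sum_{p\in\Z/N}\big((x_{p+1}-x_p)^2+(F(x_{p+1})+F(x_p))^2\big)^{1/2}$ has a critical point at $0$, with Hessian
$$(H_Nx)_p=2c\,x_p-x_{p+1}-x_{p-1},\qquad c=1+2f_2 .$$
The eigenvalues of $H_N$ are $2c-2\cos(2\pi l/N)$, $l\in\Z/N$. Write $c=\cosh\alpha$ with $\alpha\in\C$. The linearized law of reflection is $x_{p+1}+x_{p-1}=2cx_p$, so the Poincar\'e map of $\gamma$ has eigenvalues $e^{\pm2\alpha}$. The non-degeneracy in (ii) therefore says that
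\begin{equation}\label{ND}
e^{\alpha}\ \mbox{ is not a root of unity.}
\end{equation}
In particular the numbers
$$T=T_N=\coth(N\alpha/2),\qquad N=2,4,6,\dots,$$
are finite and non-zero, and their squares are distinct.

\begin{lem}\label{GREEN}
Let $G(s)=T\cosh s-\sinh s$. Then $G(s+N\alpha)=G(-s)$, and
$$(H_N^{-1})_{p,p+q}=\frac{G(q\alpha)}{2\sinh\alpha},\qquad 0\le q\le N .$$
\end{lem}

\begin{proof}
The first identity holds because $G(s)=\cosh(N\alpha/2-s)/\sinh(N\alpha/2)$. It shows that the values $G(q\alpha)$, $0\le q\le N$, define an even function on $\Z/N$. Applying $H_N$ to this function gives $0$ at $q\ne0$ and $2cG(0)-2G(\alpha)=2\sinh\alpha$ at $q=0$.
\end{proof}

\section{Poisson relation and reduction to the boundary}\label{POISSON}

\subsection{Resonances and the wave trace}

The wave trace of $X$ is the distribution
$$u(t)=\Tr\big(\cos t\sqrt{-\Delta_X}\oplus0-\cos t\sqrt{-\Delta_{\R^2}}\big).$$
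We need the following part of Zworski's Poisson formula \cite[Theorem 1]{Zw1}, in which the resonances are placed above the real axis.

\begin{theo}\label{ZW}
On $t>0$, the distribution $2u(t)$ differs by a smooth function from $\sum e^{i\lambda t}$, summed with multiplicity over the resonances $\lambda$ in a small conic neighborhood of the real axis.
\end{theo}

Let $\rho\in C_0^\infty(\R_+)$ equal $1$ near $N$ and have no other point of $Lsp(X)$ in its support. By Theorem \ref{ZW}, the resonances determine
$$I_N(k)=\int e^{ikt}\rho(t)u(t)\,dt$$
modulo $O(k^{-\infty})$ as $k\to+\infty$. This is all we use about them.

\subsection{Rellich's identity}

Let $\nu$ be the unit normal to $\partial\Omega$ pointing out of $X$. Given compactly supported data $g$ on $\R\times\partial\Omega$, let $w$ be the solution of the wave equation in $\R\times X$ which has boundary value $g$ and vanishes for $t\ll0$. The Dirichlet-to-Neumann map is $\Lambda g=\partial_\nu w$. We write $\Lambda(t-t',z,z')$ for its kernel.

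\begin{prop}\label{RELLICH}
For $t>0$ we have $\displaystyle u'(t)=\frac12\int_{\partial\Omega}(z\cdot\nu)\,\Lambda(t,z,z)\,ds(z)$.
\end{prop}

\begin{proof}
Consider first a smooth bounded domain $Y$, with orthonormal Dirichlet eigenfunctions $e_j$ and eigenvalues $\mu_j^2$. By Green's formula, the coefficients $w_j=\int_Ywe_j$ satisfy $w_j''+\mu_j^2w_j=-\int_{\partial Y}g\,\partial_\nu e_j\,ds$. Hence, as a distribution in $t>0$,
$$\Lambda_Y(t,z,z')=-\sum_j\frac{\sin t\mu_j}{\mu_j}\,\partial_\nu e_j(z)\,\partial_\nu e_j(z').$$
Rellich's identity \cite{Re} states that $\int_{\partial Y}(z\cdot\nu)(\partial_\nu e_j)^2ds=2\mu_j^2$. Therefore
$$\frac{d}{dt}\sum_j\cos t\mu_j=\frac12\int_{\partial Y}(z\cdot\nu)\,\Lambda_Y(t,z,z)\,ds(z).$$
Now fix $t_0$, and let $Y_0\supset\Omega$ be a disc whose boundary is at distance more than $2t_0$ from $\Omega$. Subtract the formula for $Y_0$ from the formula for $Y_0\setminus\overline\Omega$. For $0<t<t_0$, finite speed of propagation shows that the left side becomes $u'(t)$, that the two integrals over $\partial Y_0$ cancel, and that the kernel on $\partial\Omega$ is $\Lambda$.
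\end{proof}

\subsection{Propagation of singularities}

We use the theorem of Melrose and Sj\"ostrand \cite{MS} (see also \cite[Chapter 24]{H}) in its standard form for boundary data.

\begin{theo}\label{PROP}
If $t>0$ and $(t,\tau;z,\omega;z',-\omega')$ belongs to the wave front set of $\Lambda(t,z,z')$, then $\tau\neq0$, and a generalized billiard trajectory of length $t$ runs from $z'$ to $z$ with initial and final tangential velocities $-\omega'/\tau$ and $-\omega/\tau$.
\end{theo}

Call a covector of the form $(t,\tau;z,\omega;z,-\omega)$ \emph{closed}. Suppose that $\tau\ne0$ on the wave front set of a kernel $K(t,z,z')$. Then $K$ can be restricted to $z=z'$, and by \cite[\S8.2]{H},
\begin{equation}\label{WFTR}
\WF\Big(\int K(t,z,z)\,ds(z)\Big)\subset\big\{(t,\tau):\ \WF(K)\mbox{ contains a closed covector over }(t,\tau)\big\}.
\end{equation}
The closed covectors in $\WF(\Lambda)$ come from closed trajectories. So $u$ is smooth on $\R_+\setminus Lsp(X)$, which is the Poisson relation. By (ii), the closed covectors in $\WF(\Lambda)$ over $t=N$ have $z=a_\pm$ and $\omega=0$. We need to know $\Lambda$ only near these.

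\section{Trace asymptotics by plane waves}\label{TRACE}

Put $h=1/k$ and $\zeta=\sqrt{1-\xi^2}$. The plane waves $e^{ik(-t+x\xi\pm y\zeta)}$ solve the wave equation and travel up $(+)$ or down $(-)$. Their values and normal derivatives on the upper wall $y=F(x)$ lead to the operators
\begin{align*}
B_\pm\phi(x)&=(2\pi h)^{-1/2}\int e^{i(x\xi\pm F(x)\zeta)/h}\,\phi(\xi)\,d\xi,\\
C_\pm\phi(x)&=(2\pi h)^{-1/2}\int e^{i(x\xi\pm F(x)\zeta)/h}\,(\zeta\mp F'(x)\xi)\,\phi(\xi)\,d\xi .
\end{align*}
Namely, a superposition with value $B_\pm\phi$ on that wall has normal derivative $\pm ik(1+F'^2)^{-1/2}C_\pm\phi$ there.

We work microlocally near $x=\xi=0$. All amplitudes are tacitly multiplied by cutoffs which equal $1$ near the origin and have small support (depending on $N$), and operator identities hold near the origin modulo $O(h^\infty)$. At the origin the two phases have gradient $0$ and mixed derivative $1$. So $B_\pm$ are elliptic semiclassical Fourier integral operators, associated with canonical transformations which fix the origin, and they have microlocal inverses. Define
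$$W=B_+B_-^{-1},\qquad Q=\frac{F-xF'}{1+F'^2}\,\big(C_+B_+^{-1}+C_-B_-^{-1}\big).$$

\begin{prop}\label{MONO}
We have $I_N(k)=\Tr(QW^N)+O(k^{-\infty})$.
\end{prop}

\begin{proof}
We let these operators act on distributions $g(t,x)$ through $\hat g(k,x)=\int e^{ikt}g(t,x)\,dt$, cut off to large positive $k$. They then become homogeneous Fourier integral operators, and errors $O(h^\infty)$ become smoothing operators.

Let $g$ be data on the upper wall whose wave front set lies in a small conic neighborhood $\Gamma$ of $\{t=0,\ x=0,\ \omega=0,\ \tau<0\}$. For $1\le p\le N+1$, define a solution $w_p$ of the free wave equation by
$$\hat w_p(k,x,y)=(2\pi h)^{-1/2}\int e^{i(x\xi+(-1)^py\zeta)/h}\phi_p(\xi)\,d\xi,\qquad\phi_p=(-1)^{p-1}B_-^{-1}W^{p-1}\hat g .$$
This wave travels down for odd $p$ and up for even $p$. By the mirror symmetry, in either case its value is
$$B_-\phi_p=(-1)^{p-1}W^{p-1}\hat g\quad\mbox{and}\quad B_+\phi_p=(-1)^{p-1}W^p\hat g$$
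on the wall it leaves and the wall it reaches, respectively. Thus $w_p$ and $w_{p+1}$ cancel, modulo smooth functions, on the wall which $w_p$ reaches.

For small $\delta$, the set $\{|x|<\delta,\ |y|\le F(x)\}$ is a neighborhood of $\gamma$ in $\overline X$. The singularities of $w_p$ move along straight lines. By induction on $p$, inside this set they lie on the $p$th links of the billiard trajectories issuing from $\WF(g)$. If $\Gamma$ is small, they therefore lie in $|x|<\delta/2$, at times close to $[p-1,p]$. Multiply $\sum_pw_p$ by a function in $C_0^\infty(-\delta,\delta)$ which equals $1$ for $|x|\le\delta/2$, and extend by zero to the rest of $X$. The result is smooth for $t<-\frac12$. For $t<N+\frac12$ it solves the wave equation with boundary value $g$, up to smooth errors. By regularity for the mixed problem, it differs there from the true solution by a function which is smooth up to the boundary.

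Near $t=N$, $z=a_+$, only $w_N$ and $w_{N+1}$ are singular. The first travels up and has value $-W^N\hat g$, and the second travels down and has value $W^N\hat g$. Since $z\cdot\nu=(F-xF')(1+F'^2)^{-1/2}$, we obtain there
$$(z\cdot\nu)\,\Lambda g=-ik\,QW^Ng\quad\mbox{modulo }C^\infty .$$
This holds for every $g$ with $\WF(g)\subset\Gamma$. So the kernels of the two sides agree microlocally at the closed covectors with $t=N$, $\tau<0$, $z=a_+$, $\omega=0$. The right side has no other closed covector in its wave front set, since it is associated with the $N$th power of the billiard map near a non-degenerate fixed point. By symmetry, the same operator describes $(z\cdot\nu)\Lambda$ at $a_-$.

Apply (\ref{WFTR}) to $(z\cdot\nu)\Lambda$ minus these two local operators. Their traces are equal, so Proposition \ref{RELLICH} gives
$$\int e^{ikt}\rho(t)u'(t)\,dt=-ik\Tr(QW^N)+O(k^{-\infty}).$$
We have omitted $\rho$ on the right because, by stationary phase (see (\ref{SP}) below), $\Tr(QW^N)$ is $e^{ikN}$ times a symbol. Finally $\rho'u$ is smooth, so the left side equals $-ikI_N(k)+O(k^{-\infty})$.
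\end{proof}

\section{Calculating the top coefficients}\label{COEFFS}

In this section $f_2$ is fixed and $f_3,f_4,\dots$ are indeterminates. The \emph{weight} of a monomial $f_{n_1}\cdots f_{n_l}$ is $\sum(n_i-2)$. We write $\langle\,\cdot\,\rangle$ for the formal Gaussian average in $(x_p)_{p\in\Z/N}$ with covariance
\begin{equation}\label{COV}
\langle x_px_q\rangle=ih\,(H_N^{-1})_{pq}.
\end{equation}
That is, the average of a product of variables is the sum, over all ways of pairing the factors, of the product of the covariances of the pairs.

\begin{prop}\label{TOP}
There is an asymptotic expansion
\begin{equation}\label{EXP}
I_N(k)\sim e^{ikN}\,\frac{e^{i\pi(\sgn H_N-N)/4}}{|\det H_N|^{1/2}}\Big(1+\sum_{j\ge1}b_{N,j}h^j\Big),
\end{equation}
where $b_{N,j}$ is a polynomial in $f_3,f_4,\dots$ whose coefficients depend only on $N$, $j$ and $f_2$. Moreover:
\begin{itemize}
\item[(a)] each monomial of $b_{N,j}$ has weight at most $2j$, and has an even number of factors of odd index;
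\item[(b)] the part of $b_{N,j}$ of weight $2j$ is the coefficient of $h^j$ in
$$\Big\langle\exp\Big(\frac{2i}h\sum_{p\in\Z/N}\sum_{n\ge3}f_nx_p^n\Big)\Big\rangle .$$
\end{itemize}
\end{prop}

\subsection{A grading}

Consider formal series in $h$ and in position and momentum variables, with coefficients polynomial in $f_3,f_4,\dots$. Assign degrees by
$$\deg(\mbox{position})=\deg(\mbox{momentum})=1,\qquad\deg h=2,\qquad\deg f_n=2-n .$$
Then $f(x)$ is homogeneous of degree $2$, while $f'(x)$ and
$$D(x,x')=\frac{f(x)-f(x')}{x-x'}$$
are homogeneous of degree $1$. Call a series \emph{admissible} if it is $1$ plus a sum of monomials of positive degree. Call a semiclassical pseudodifferential operator admissible if the Taylor series at the origin of its complete left symbol is admissible.

\begin{lem}\label{ADM}
The operators $(B_\pm B_\pm^*)^{-1}$ and $Q$ are admissible.
\end{lem}

\begin{proof}
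The kernels of $B_\pm B_\pm^*$ and $C_\pm B_\pm^*$ have the phase $(x-x')(\xi\pm D\zeta)$. The substitution $\eta=\xi\pm D\zeta$ puts them in the form
$$(2\pi h)^{-1}\int e^{i(x-x')\eta/h}A\big(\eta,D(x,x'),f'(x)\big)\,d\eta,$$
where $A$ is a smooth function, independent of $f$, with $A(0,0,0)=1$. This amplitude is admissible. The left symbol is obtained by applying $\exp(-ih\partial_{x'}\partial_\eta)$ and setting $x'=x$. Both operations preserve degrees and fix $1$, so these four operators are admissible.

The composition law $a\#b=\sum_l\frac{(-ih)^l}{l!}\partial_\eta^la\,\partial_x^lb$ adds degrees. Hence products of admissible operators are admissible. So are inverses, which are given by $\sum_l(1-a)^{\#l}$; this series converges formally because its $l$th term vanishes to order $l$ in $(x,\eta,h^{1/2})$. It follows that $C_\pm B_\pm^{-1}=C_\pm B_\pm^*(B_\pm B_\pm^*)^{-1}$ is admissible. Finally, $Q$ is the mean of these two operators multiplied by the admissible function $(1+2f-2xf')/(1+f'^2)$.
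\end{proof}

\subsection{Stationary phase}

\begin{proof}[Proof of Proposition \ref{TOP}]
Write $W=U(B_-B_-^*)^{-1}$, where $U=B_+B_-^*$ has the kernel
$$(2\pi h)^{-1}\int e^{i[(x-x')\xi+(1+f(x)+f(x'))\zeta]/h}\,d\xi .$$
By Lemma \ref{ADM} and cyclicity, $\Tr(QW^N)=\Tr(UR_N\cdots UR_1)$ with each $R_p$ admissible. Writing out the kernels, we get
$$\Tr(QW^N)=(2\pi h)^{-2N}\int_{\R^{4N}}e^{i\Phi/h}\,a\;dx\,dx'\,d\xi\,d\eta,$$
where $a$ is admissible and supported near $0$, and
$$\Phi=\sum_{p\in\Z/N}\Big[(x_{p+1}-x_p')\xi_p+\big(1+f(x_{p+1})+f(x_p')\big)\sqrt{1-\xi_p^2}+(x_p'-x_p)\eta_p\Big].$$

Split the phase as $\Phi=N+\Phi_2+\Psi$, where $\Phi_2$ is quadratic and $\Psi$ vanishes to third order. Expanding the square root gives
\begin{equation}\label{PSI}
\Psi=\sum_p\sum_{n\ge3}f_n\,(x_p^n+x_p'^{\,n})+(\mbox{terms of degree}\ge4).
\end{equation}
Put $v_p=x_p'-x_p$ and $\tilde\xi_p=\xi_p-(x_{p+1}-x_p')$. Completing the square in $\xi$ and collecting the terms which contain $v$, we find
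$$\Phi_2=\tfrac12\,x\cdot H_Nx-\tfrac12|\tilde\xi|^2+v\cdot\tilde\eta,$$
where $\tilde\eta-\eta$ is linear in $(x,v)$. This change of variables has determinant one. So $0$ is a non-degenerate critical point of $\Phi$, and it is the only one on the small support of $a$. The Hessian has signature $\sgn H_N-N$ and determinant $\pm\det H_N$. The method of stationary phase \cite[Theorem 7.7.5]{H} gives
\begin{equation}\label{SP}
\Tr(QW^N)\sim e^{ikN}\,\frac{e^{i\pi(\sgn H_N-N)/4}}{|\det H_N|^{1/2}}\;\big\langle a\,e^{i\Psi/h}\big\rangle .
\end{equation}
Here $ae^{i\Psi/h}$ is expanded as a formal series and averaged in all $4N$ variables with covariance $ih(\Phi_2'')^{-1}$; each power of $h$ receives finitely many terms. From the form of $\Phi_2$ we read off (\ref{COV}) and $\langle v_px_q\rangle=\langle v_pv_q\rangle=0$. So in averaging a function of $(x,x')$ we may set $x'=x$.

Together with Proposition \ref{MONO}, this proves (\ref{EXP}). By (\ref{PSI}) and the admissibility of $a$,
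$$a\,e^{i\Psi/h}=\exp\Big(\frac ih\sum_p\sum_{n\ge3}f_n(x_p^n+x_p'^{\,n})\Big)+(\mbox{terms of positive degree}).$$
Averaging preserves degrees, because it replaces each pair of variables by a multiple of $h$. The degree of $h^j$ times a monomial of weight $w$ is $2j-w$. This proves (b) and the bound in (a).

Finally, replacing $f(x)$ by $f(-x)$ conjugates $B_\pm$ and $C_\pm$, and hence $QW^N$, by a reflection. So $b_{N,j}$ is invariant under $f_n\mapsto(-1)^nf_n$, which is the rest of (a).
\end{proof}

\section{Recovering the obstacle}\label{DOMAIN}

\subsection{Dependence on the iterate}

\begin{lem}\label{INDEP}
The coefficient of $f_{2j+2}$ in $b_{N,j}$ is non-zero. If $3\le m\le n$ are odd and $m+n=2j+4$, then the coefficients of $f_{2j+2}$ and of $f_mf_n$ in $b_{N,j}$ are linearly independent functions of $N=2,4,6,\dots$.
\end{lem}

\begin{proof}
Both monomials have weight $2j$. By Proposition \ref{TOP}(b) and cyclic symmetry, their coefficients are $N\langle x_0^{2j+2}\rangle$ and $N\sum_q\langle x_0^mx_q^n\rangle$, up to non-zero factors independent of $N$. Divide by $N$ and use Lemma \ref{GREEN}, noting that $G(0)=T$. Up to further such factors, the two coefficients become
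$$T^{j+1}\qquad\mbox{and}\qquad S=\sum_{q=0}^{N-1}P(q\alpha),\quad\mbox{where}\quad P(s)=\sum_{l\le m,\ l\ {\rm odd}}c_l\,T^{j+2-l}\,G(s)^l .$$
Here $c_l>0$ is the number of pairings of a set of $m$ objects and a set of $n$ objects in which exactly $l$ pairs join the two sets. The first assertion follows since $T\neq0$. As $T$ takes infinitely many values, it remains to show that $S$ is a polynomial in $T$, with coefficients independent of $N$, which is not a multiple of $T^{j+1}$.

The function $P$ is a linear combination of the exponentials $e^{\kappa s}$ with $\kappa$ an odd integer. On their span define a linear functional, independent of $N$, by
$$M(e^{\kappa s})=\coth(\kappa\alpha/2).$$
This is finite by (\ref{ND}). Summing a geometric series gives
$$\sum_{q=0}^{N-1}\frac{e^{\kappa q\alpha}+e^{\kappa(q+1)\alpha}}2=\frac12\,M\big(e^{\kappa(s+N\alpha)}-e^{\kappa s}\big).$$
By Lemma \ref{GREEN} we have $P(s+N\alpha)=P(-s)$, and in particular $P(N\alpha)=P(0)$. Hence $S=\frac12M\big(P(-s)-P(s)\big)$. Expanding $(T\cosh s\pm\sinh s)^l$, we obtain
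\begin{equation}\label{S}
S=\sum_{d\le m,\ d\ {\rm odd}}\sigma_d\,T^{j+2-d},\qquad
\sigma_d=\sum_{d\le l\le m,\ l\ {\rm odd}}c_l\binom ld\,M\big(\sinh^ds\,(1+\sinh^2s)^{(l-d)/2}\big).
\end{equation}
Now by (\ref{ND}),
$$M(\sinh^3s)=\frac14\Big(\coth\frac{3\alpha}2-3\coth\frac\alpha2\Big)=-\frac{2\cosh^3(\alpha/2)}{\sinh(3\alpha/2)}\neq0 .$$
So the largest odd $d\le m$ with $M(\sinh^ds)\ne0$ satisfies $d\ge3$. For this $d$, the higher powers of $\sinh s$ in (\ref{S}) contribute nothing, and
$$\sigma_d=M(\sinh^ds)\sum_lc_l\binom ld\ne0 .$$
Thus $S$ contains the power $T^{j+2-d}$, which is different from $T^{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}

Suppose that two obstacles in the class, with boundary functions $f$ and $\tilde f$, have the same resonances. Then they have the same expansions (\ref{EXP}) for every $N$.

We first recover $c=1+2f_2$ from the leading terms, which give $|\det H_N|$ and $e^{i\pi\sgn H_N/4}$. By (\ref{ND}), $c\ne0,\pm1$. The eigenvalues of $H_2$ are $2c\pm2$, and those of $H_4$ are $2c\pm2,2c,2c$. So $|\det H_4/\det H_2|=4c^2$ determines $|c|$. If $|c|>1$ then $e^{i\pi\sgn H_2/4}=ic/|c|$, and if $|c|<1$ then $e^{i\pi\sgn H_4/4}=ic/|c|$. Hence $f_2=\tilde f_2$. The polynomials $b_{N,j}$ are therefore the same for both obstacles, and $b_{N,j}(f)=b_{N,j}(\tilde f)$.

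Let $m\ge3$ be the least odd index with $(f_m,\tilde f_m)\ne(0,0)$, and put $m=\infty$ if there is none. If $m$ is finite, we may assume that $f_m+\tilde f_m\ne0$, after reflecting the second obstacle in the $y$-axis if necessary. We prove by induction on $j$ that
\begin{equation}\label{IND}
f_l=\tilde f_l\quad\mbox{for even }l\le2j+2\mbox{ and for odd }l\le2j+4-m .
\end{equation}
The case $j=0$ has just been done. Let $j\ge1$, assume (\ref{IND}) for $j-1$, and put $n=2j+4-m$.

Consider a monomial of $b_{N,j}$ which takes different values at $f$ and $\tilde f$. All its odd indices are at least $m$, since otherwise it vanishes at both. By the inductive hypothesis it has an even index $\ge2j+2$ or an odd index $\ge n$. We apply Proposition \ref{TOP}(a). In the first case, the bound on the weight forces the monomial to be $f_{2j+2}$. In the second case it has another factor of odd index, so the bound forces it to be $f_mf_n$, with $n\ge m$.

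If $n<m$, only the first case occurs, and Lemma \ref{INDEP} gives $f_{2j+2}=\tilde f_{2j+2}$. The odd coefficients in (\ref{IND}) are then all zero. If $n\ge m$, the linear independence in Lemma \ref{INDEP} gives
$$f_{2j+2}=\tilde f_{2j+2},\qquad f_mf_n=\tilde f_m\tilde f_n .$$
For $n=m$, the second equation and $f_m+\tilde f_m\ne0$ give $f_m=\tilde f_m$. For $n>m$ we already know that $f_m=\tilde f_m\ne0$, so $f_n=\tilde f_n$. This proves (\ref{IND}).

By analyticity $f=\tilde f$ near $0$, so the upper boundary curves of the two obstacles share an arc. Their arc length parametrizations are analytic on $\R$ and can be chosen to agree on an interval. Hence the curves coincide, and so do the obstacles. \qed

\begin{rem}\label{FEW}
Only finitely many iterates are needed. By (\ref{S}), $S/T^{j+1}$ is a non-constant polynomial in $T^{-2}$ of degree at most $(m-1)/2$, and the numbers $T_N^{-2}$ are distinct. So, given (\ref{ND}), the condition on the length of $\gamma^r$ is used only for $r\le(m+1)/2$. If $m=3$ or $m=\infty$, the orbits $\gamma$ and $\gamma^2$ suffice.
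\end{rem}

\subsection{Proof of the corollaries}

By the Birman--Krein formula (see \cite[\S2]{Zw1}), the scattering phase determines $u$ up to an additive constant. It therefore determines the expansions (\ref{EXP}), and Corollary \ref{PHASE} follows from the proof above.

For Corollary \ref{CONVEX}, let $\Ob$ be convex and analytic. Then $c\ge1$, and $c>1$ because $\gamma$ is non-degenerate, so (\ref{ND}) holds. We check that the iterates of $\gamma$ are the only closed trajectories. Tangential contact with $\Omega$ does not deflect a ray, so a closed trajectory is a polygon whose vertices lie alternately on the two components. Let $z=(x,y)$ be a vertex with $x$ maximal, say on the upper component. The normal $-\nu$ at $z$ bisects the directions to the two adjacent vertices, so its first coordinate is $\le0$ and its second is $<0$. The point $a_+$ is the only lowest point of this component. If $x>0$, it follows that $-\nu\cdot(a_+-z)>0$, which contradicts convexity. Thus $x\le0$ at every vertex. Likewise $x\ge0$, and the trajectory is an iterate of $\gamma$.

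Hence (ii) holds. By the Poisson relation and (\ref{EXP}), $2L$ is the first positive singular time of $u$. So the resonances determine $L$, and Theorem \ref{MAIN} applies. \qed

\end{document}
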